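\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{setspace}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\epsilon=\varepsilon
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\onehalfspacing

\title[Powers of Hamilton cycles by inserting paths]
{Powers of tight Hamilton cycles in randomly perturbed hypergraphs:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge2$ and $r\ge1$ satisfy $k+r\ge4$, and put
$D=\binom{k+r-2}{k-1}$. Bedenknecht, Han, Kohayakawa and Mota showed
that an $n$-vertex $k$-graph of minimum codegree at least
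$(1-1/D+\alpha)n$ acquires, with high probability, the $r$th power of
a tight Hamilton cycle when each $k$-set is added with probability
$n^{-1/D-\epsilon}$, where $\epsilon=\epsilon(k,r,\alpha)>0$. We give
a short proof whose only outside tool is Janson's inequality. The
random $k$-graph is split into few paths, one of them is closed up,
and the others are inserted into it one at a time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Hamiltonian cycles}
Large degrees and randomness are two classical reasons for a graph to
have a Hamilton cycle. Minimum degree $n/2$ suffices in a graph on
$n\ge3$ vertices, by Dirac's theorem~\cite{Dirac}, while the binomial
random graph $\GG(n,p)$ becomes Hamiltonian when $p$ has order
$(\log n)/n$, by work of P\'osa~\cite{Posa} and
Korshunov~\cite{Korshunov}. Bohman, Frieze and Martin~\cite{BFM} found
that, when both are available, less of each is needed. If
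$\delta(H)\ge\alpha n$ and $C$ is large in terms of $\alpha>0$, then
$H\cup\GG(n,C/n)$ is Hamiltonian \emph{asymptotically almost surely}
(a.a.s.), that is, with probability $1-o(1)$ as $n\to\infty$.

The same questions arise for \emph{$k$-graphs}, whose edges are
$k$-element sets of vertices. The \emph{minimum codegree}
$\delta_{k-1}(H)$ of a $k$-graph $H$ is the least number of edges
through a set of $k-1$ vertices. We write $\GG^{(k)}(n,p)$ for the
random $k$-graph on $n$ vertices whose edges are present independently
with probability~$p$. In a union $H\cup\GG^{(k)}(n,p)$, the two
$k$-graphs share their vertex set. Hamilton cycles in such
\emph{randomly perturbed} $k$-graphs were studied by Krivelevich, Kwan
and Sudakov~\cite{KKS}, McDowell and Mycroft~\cite{MM}, and Han and
Zhao~\cite{HZ}.

\subsection{Powers of Hamilton cycles}
A $k$-graph contains the \emph{$r$th power of a tight Hamilton cycle}
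if it has a cyclic ordering of its vertices in which any $k+r-1$
consecutive vertices induce a complete $k$-graph. For $k+r\ge4$, the
threshold for this property in $\GG^{(k)}(n,p)$ is
$n^{-1/\binom{k+r-2}{k-1}}$; the various cases are due to
Riordan~\cite{Riordan}, Dudek and Frieze~\cite{DF}, Parczyk and
Person~\cite{PP}, and Kahn, Narayanan and Park~\cite{KNP}.
Bedenknecht, Han, Kohayakawa and Mota~\cite{BHKM} proved that a
$k$-graph of large codegree lowers this threshold by a power of~$n$.
Our purpose is to give a simple proof of their theorem.

\begin{thm}[Main theorem of~\cite{BHKM}]\label{main}
Let $k\ge2$ and $r\ge1$ be integers with $k+r\ge4$, and let
$\alpha>0$. Then some $\epsilon>0$ has the following property. If $H$
is an $n$-vertex $k$-graph with
\begin{equation}\label{eq:codeg}
  \delta_{k-1}(H)\ge
  \left(1-\binom{k+r-2}{k-1}^{-1}+\alpha\right)n
\end{equation}
and if $p\ge n^{-\binom{k+r-2}{k-1}^{-1}-\epsilon}$, then
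$H\cup\GG^{(k)}(n,p)$ a.a.s.\ contains the $r$th power of a tight
Hamilton cycle.
\end{thm}

The case $r=1$ goes back to~\cite{MM}. The proof in~\cite{BHKM} uses
the absorbing method of R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS}: it builds a family of disjoint connectors, an
absorbing path and an almost spanning family of paths, and then
assembles them. Theorem~\ref{main} is also known under weaker
hypotheses. B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}
(for $k=2$) and Chang, Han and Thoma~\cite{CHT} (for $k\ge3$) used
absorption to replace~\eqref{eq:codeg} by
$\delta_{k-1}(H)\ge\alpha n$. Han, Im, Wang and Zhang~\cite{HIWZ}
showed that $\alpha n^k$ edges are enough. They apply the spread
method, which rests on the fractional expectation-threshold theorem of
Frankston, Kahn, Narayanan and Park~\cite{FKNP} and on a result of
Kelly, M\"uyesser and Pokrovskiy~\cite{KMP} about vertex-spread
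embeddings.

The proof below needs no connectors, reservoir or absorbing path, and
no general threshold theorem. It has a single operation, which is to
insert a whole path between two consecutive vertices of a cycle. We
partition the random $k$-graph into few (powers of) paths, some of
which are single vertices, close up a longest one, and insert the
others in order of decreasing length. Since the paths are randomly
placed with respect to~$H$, each of them can be inserted at a given
place with probability bounded away from zero, \emph{whatever its
length}. An insertion uses up only one place, while the paths already
in the cycle have supplied many places each on average. So the process
never runs out of room.

Several ingredients come from earlier work. The observation that a
structure found in the random graph is uniformly placed, and can
therefore take in further vertices with the help of~$H$, is central
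in~\cite{BMPP}. For a path with one vertex, our operation is the usual
absorption step of~\cite{RRS,BHKM}, and we use~\eqref{eq:codeg} to
extend paths greedily, as is done in~\cite{BHKM}. In graphs, related
ways of merging paths and cycles were used by Espuny D\'iaz and
Gir\~ao~\cite{EG} and Dragani\'c and Keevash~\cite{DK} for
perturbation by a random $2$-factor, and by Espuny D\'iaz~\cite{E} and
Espuny D\'iaz and Hyde~\cite{EH} for perturbation by a random
geometric graph. The gradual exposure of a random permutation also
appears in~\cite{DK}. What we add is that insertion alone, with the
inserted paths serving as hosts for later ones, does all the
connecting and all the absorbing.

Section~\ref{sec:random} provides the partition into paths. The main
step, Lemma~\ref{lm:ins} (Insertion Lemma), occupies
Section~\ref{sec:ins}. Theorem~\ref{main} is deduced in
Section~\ref{sec:main}, and Section~\ref{sec:concluding} comments on
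the scope of the argument.

\section{Paths in random hypergraphs}\label{sec:random}

Fix $k\ge2$ and $r\ge1$, and set
\[
  d:=k+r-2,\qquad D:=\binom{d}{k-1}.
\]
A \emph{window} of a linear or cyclic sequence of distinct vertices is
a run of at most $d+1$ consecutive terms, and the sequence
\emph{requires} every $k$-set that lies in a window. If all required
sets are edges of a $k$-graph $G$, then we call the sequence an
\emph{$(r,k)$-path} in $G$ when it is linear, and an
\emph{$(r,k)$-cycle} in $G$ when it is cyclic. Thus a single vertex is
an $(r,k)$-path, and our goal is a spanning $(r,k)$-cycle. In a linear
sequence, each term is the last vertex of at most $D$ required sets,
and the first vertex of at most $D$ required sets.

We use Janson's inequality~\cite[Theorem~2.14]{JLR} as follows. Let
$\cS$ be a family of non-empty sets of possible edges of
$G=\GG^{(k)}(n,q)$. Put $\mu:=\sum_{S\in\cS}q^{|S|}$ and
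$\Delta:=\sum q^{|S\cup T|}$, where the second sum runs over the
ordered pairs $(S,T)\in\cS^2$ with $S\cap T\ne\emptyset$, including
those with $S=T$. Then
\begin{equation}\label{eq:janson}
  \PP\big(\text{no member of $\cS$ is contained in $E(G)$}\big)
  \le\exp\left(-\frac{\mu^2}{2\Delta}\right).
\end{equation}

The next lemma is the standard argument for almost perfect tilings
(compare~\cite[Theorem~4.9]{JLR} and~\cite[Section~2]{BHKM}). We prove
it in full.

\begin{lemma}\label{lm:paths}
Let $k+r\ge4$, fix an integer $m\ge k$, and let
$q=n^{-1/D-1/(2D^2m)}$. Then a.a.s.\ the vertices of $\GG^{(k)}(n,q)$
can be partitioned into at most $2n/m$ $(r,k)$-paths.
\end{lemma}

\begin{proof}
Let $P$ be the $k$-graph formed by the sets that $(1,\dots,m)$
requires, and let $a$ be its number of edges. Any $v\ge2$ vertices of
$P$ span at most $f(v):=D(v-1)-1$ edges. To see this, charge each
spanned edge to its last vertex. No vertex is charged more than $D$
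times, and the first of the $v$ vertices is not charged. The second is
charged at most $D-1$ times: not at all if $k\ge3$, and at most once
if $k=2$, in which case $D=r\ge2$. For $2\le v\le m$ we have
$f(v)\le Dm$, and hence
\[
  n^vq^{f(v)}\ge n^{v-f(v)/D-1/(2D)}=n^{1+1/(2D)}.
\]

Fix a set $U$ of at least $n/m$ vertices, and let $\cS$ consist of the
edge sets of all possible copies of $P$ in~$U$. Then
$\mu=\Theta(n^mq^a)$. There are $O(n^{2m-v})$ pairs of copies with
exactly $v$ common vertices, so
\[
  \Delta=O\bigg(\sum_{v=k}^m n^{2m-v}q^{2a-f(v)}\bigg)
        =O\big(\mu^2n^{-1-1/(2D)}\big).
\]
By~\eqref{eq:janson}, the probability that $\GG^{(k)}(n,q)$ has no
copy of $P$ in $U$ is $o(2^{-n})$, uniformly in~$U$. So a.a.s.\ every
such $U$ contains a copy. In that case, remove disjoint copies of $P$
until fewer than $n/m$ vertices remain. These copies, of which there
are at most $n/m$, and the remaining single vertices form the desired
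partition.
\end{proof}

\section{The Insertion Lemma}\label{sec:ins}

In this section $G$ is a fixed $k$-graph, and the only randomness lies
in how it is placed on top of~$H$. For a permutation $\pi$ of the
vertices, $\pi(G)$ is the $k$-graph with edges $\pi(e)$, $e\in E(G)$.

\begin{lemma}[Insertion Lemma]\label{lm:ins}
For every $\alpha\in(0,1/D]$ there are $\beta,\eta>0$ with the
following property. Let $H$ and $G$ be $k$-graphs on an $n$-element
set $V$. Assume that $H$ satisfies~\eqref{eq:codeg} and that $V$ can
be partitioned into at most $\eta n$ $(r,k)$-paths of~$G$. If $\pi$ is
a uniformly random permutation of~$V$, then $H\cup\pi(G)$ has a
spanning $(r,k)$-cycle with probability at least $\beta/2$.
\end{lemma}

We first describe one insertion. Concatenation of sequences is written
as juxtaposition.

\begin{dfn}
A \emph{slot} in a sequence is a run $XY$ of $2d$ consecutive terms,
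where $|X|=|Y|=d$. A non-empty sequence $Q$ disjoint from $XY$
\emph{fits} this slot if every $k$-set that is required by $XQY$ and
not contained in $Q$ is an edge of~$H$.
\end{dfn}

\begin{prop}\label{prop:insert}
Let $C$ be an $(r,k)$-cycle and $Q$ an $(r,k)$-path disjoint from~$C$,
both in a $k$-graph $H'\supseteq H$. If $Q$ fits a slot $XY$ of~$C$,
then replacing $XY$ by $XQY$ gives an $(r,k)$-cycle in~$H'$.
\end{prop}

\begin{proof}
A window of the new cyclic sequence is a window of $C$ if it avoids
$Q$, and a window of $XQY$ if it meets~$Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:ins}]
Choose $\beta$, then a positive integer $s$, and then $\eta$, so that
\begin{equation}\label{eq:const}
  \beta=(\alpha/2)^{2d},\qquad
  2(1-\beta/2)^s\le\beta/3,\qquad
  \eta=\frac{\alpha}{4ds}.
\end{equation}
List the $t\le\eta n$ paths of the partition in order of
non-increasing length, and let $Q_1,\dots,Q_t$ be their images
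under~$\pi$. These are $(r,k)$-paths in $\pi(G)$. Their lengths are
fixed, and $Q_1Q_2\cdots Q_t$ is a uniformly random ordering of~$V$.
As the longest paths come first,
\begin{equation}\label{eq:long}
  |Q_1|+\dots+|Q_j|\ge jn/t\ge j/\eta\ge4dsj
  \qquad\text{for }1\le j\le t.
\end{equation}
Cut each $Q_i$, from its beginning, into disjoint slots and a
remainder of fewer than $2d$ vertices. Number all these slots
$S_1,S_2,\dots$ as they appear in $Q_1Q_2\cdots Q_t$.
By~\eqref{eq:long}, the first $j$ paths contain at least $2sj-j\ge sj$
slots, so they contain $S_1,\dots,S_{sj}$. Consider the following
events.
\begin{itemize}
\item[$\cE_0$:] The last $d$ vertices of $Q_1$, followed by its first
  $d$ vertices, form an $(r,k)$-path in~$H$.
\item[$\cE_j$:] The path $Q_{j+1}$ fits at least $j$ of the slots
  $S_1,\dots,S_{sj}$ (for $1\le j<t$).
\end{itemize}

\smallskip
\noindent\emph{Building the cycle.}
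Suppose that all these events hold. By $\cE_0$, the sequence $Q_1$,
read cyclically, is an $(r,k)$-cycle in $H\cup\pi(G)$. We insert
$Q_2,\dots,Q_t$ in turn, using one slot for each. The slots are
disjoint, so every unused slot of $Q_1,\dots,Q_j$ is still a slot of
the cycle when the turn of $Q_{j+1}$ comes. Only $j-1$ slots have been
used by then. Hence, by $\cE_j$, the path $Q_{j+1}$ fits an unused
one, and Proposition~\ref{prop:insert} lets us insert it. The final
$(r,k)$-cycle is spanning.

\smallskip
\noindent\emph{Estimating the probabilities.}
We treat each event separately, revealing some entries of
$Q_1Q_2\cdots Q_t$ one at a time. Each new entry is uniform among the
vertices not yet seen. By~\eqref{eq:codeg}, a given $(k-1)$-set fails
to form an edge of $H$ with at most $(1/D-\alpha)n$ vertices. So, for
any $D$ or fewer such sets, at least $\alpha n$ vertices form an edge
with all of them. This gives the following.
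\begin{itemize}
\item[$(*)$] Suppose that at most $\alpha n/2$ entries have been
  revealed, and take at most $D$ sets of $k-1$ revealed vertices. With
  conditional probability at least $\alpha/2$, the next entry forms an
  edge of $H$ with each of these sets.
\end{itemize}
Revealing the $2d$ vertices in $\cE_0$ in the order stated there, we
obtain $\PP(\cE_0)\ge(\alpha/2)^{2d}=\beta$ from~$(*)$.

Now fix $1\le j<t$ and write $Q:=Q_{j+1}$. Reveal the first $d$ and
the last $d$ vertices of $Q$ (all of $Q$ if $|Q|\le2d$), and then the
slots $S_1,\dots,S_{sj}$ one after another. This involves at most
$2d(sj+1)\le2dst\le\alpha n/2$ entries. Within a slot $XY$, reveal $Y$
from left to right and then $X$ from right to left.

Consider a $k$-set that is required by $XQY$ and not contained in~$Q$.
Its vertices in $Q$ were revealed at the start. If it meets $X$, it
becomes fully known when its first vertex is revealed; otherwise, this
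happens when its last vertex is revealed. So each of the $2d$ steps
completes at most $D$ such sets. By~$(*)$, the path $Q$ fits $XY$ with
probability at least $\beta$, conditionally on everything revealed
before this slot.

Let $Z$ be the number of slots among $S_1,\dots,S_{sj}$ that $Q$ fits.
Conditioning on one slot at a time gives
$\EE(2^{-Z})\le(1-\beta/2)^{sj}$. By Markov's inequality
and~\eqref{eq:const},
\[
  \PP(\cE_j\text{ fails})=\PP(Z<j)
  \le2^j(1-\beta/2)^{sj}\le(\beta/3)^j.
\]
Therefore $\cE_0,\dots,\cE_{t-1}$ all hold with probability at least
$\beta-\sum_{j\ge1}(\beta/3)^j\ge\beta/2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Lemmas~\ref{lm:paths} and~\ref{lm:ins} give the cycle with probability
bounded away from zero. To finish, we superimpose independent copies
of the random $k$-graph, in the manner of Bollob\'as and
Thomason~\cite{BT}.

\begin{proof}[Proof of Theorem~\ref{main}]
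We may assume that $\alpha\le1/D$, since otherwise no $H$
satisfies~\eqref{eq:codeg}. Take $\beta$ and $\eta$ from
Lemma~\ref{lm:ins}, and put
\[
  m:=\max\{k,\lceil2/\eta\rceil\},\qquad
  \epsilon:=\frac1{4D^2m},\qquad
  q:=n^{-1/D-2\epsilon}.
\]
Let $G=\GG^{(k)}(n,q)$, and let $\pi$ be a uniformly random
permutation of the vertices, independent of~$G$. By
Lemma~\ref{lm:paths}, a.a.s.\ $G$ has a partition into at most
$\eta n$ $(r,k)$-paths. Applying Lemma~\ref{lm:ins} to each such
outcome of $G$, we see that, for large $n$, the union $H\cup\pi(G)$
has a spanning $(r,k)$-cycle with probability at least $\beta/3$. The
same is true of $H\cup G$, because $\pi(G)$ and $G$ have the same
distribution.

The union of $N:=\lfloor n^{\epsilon}\rfloor$ independent copies of
$G$ is distributed as $\GG^{(k)}(n,p')$, where
$p'=1-(1-q)^N\le Nq\le p$. By monotonicity, the probability that
$H\cup\GG^{(k)}(n,p)$ has no spanning $(r,k)$-cycle is at most
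$(1-\beta/3)^N=o(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Each hypothesis of Theorem~\ref{main} enters at one point. The
assumption $k+r\ge4$ is needed only for the term $-1$ in the edge
bound $f(v)$ of Lemma~\ref{lm:paths}, and this term is the source of
the saving $n^{-\epsilon}$. Lemma~\ref{lm:ins} holds for $k=2$ and
$r=1$ as well. It also applies to any random $k$-graph that is likely
to have a partition into few $(r,k)$-paths and whose distribution is
invariant under relabelling the vertices.

The codegree condition~\eqref{eq:codeg} is needed only for~$(*)$, but
it is essential there. For instance, if $k=r=2$ and $H$ is bipartite,
then no path fits any slot. Thus the argument as it stands does not
recover the extensions of Theorem~\ref{main}
in~\cite{BMPP,CHT,HIWZ}.

Finally, the constants are explicit. In~\eqref{eq:const} one can take
$s=\lceil(2/\beta)\ln(6/\beta)\rceil$. For fixed $k$ and~$r$, the
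resulting $\epsilon$ has order $\alpha^{2k+2r-3}/\ln(2/\alpha)$.

\end{document}
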